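# Uniqueness of the flat beginning of inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Weyl scaling maps the homogeneous solution of an inflationary model to Minkowski space, with all masses vanishing in the infinite past. We determine all spatially closed solutions that admit a regular description of this kind. We allow any Weyl frame, several scalar fields with a general non-negative potential, and ordinary matter. We assume no symmetry, no smallness of the inhomogeneities and no convergence to a limiting geometry. If the metric, its inverse and the derivatives of the fields stay bounded in the infinite past while the mass scales vanish, the solution is exactly a flat or open Robertson–Walker universe without matter. For Starobinsky inflation and chaotic inflation starting at infinite field value, only the homogeneous attractor remains, and its primordial flat frame is exact. The proof uses a monotonic energy of the inhomogeneities which includes their full backreaction.

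## I. Introduction

Whether a cosmology looks singular can depend on the metric used to describe it. Wetterich has constructed for standard inflationary models a "primordial flat frame" [1,2]. In this frame the homogeneous solution approaches Minkowski space in the infinite past, and the evolution is carried by a scalar field $\chi$ which sets all masses. The big bang of this solution is then a property of the Einstein frame alone.

It remained open which inhomogeneous solutions share such a beginning. In the linear approximation the relative graviton fluctuations grow without bound towards the past [1]. This growth invalidates the approximation and therefore does not settle the issue. Nonlinear effects might saturate it, backreaction might change the background, or another frame might restore regularity. Ref. [1] argues that the growth persists, but does not treat backreaction.

In the present paper we answer the question for the full field equations in a spatially closed universe. This includes periodic perturbations of flat space with arbitrarily large period. We find that a regular beginning exists only for exact Robertson–Walker solutions.

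Most rigorous work on the beginning of inflation concerns the Einstein frame. It establishes geodesic incompleteness [3], or decides whether the past boundary can be crossed [4–6]. These properties change under Weyl scalings, so they cannot decide our question.

The closest results come from the mathematical study of foliations with constant mean curvature (CMC). In vacuum a rescaled volume decreases monotonically [7,8], and there is a version with a cosmological constant [9]. Lott has shown that an expanding vacuum CMC solution is a Milne universe if, towards the singularity, its curvature and diameter are bounded in Hubble units [10]. These results do not cover a scalar potential, which violates the strong energy condition and exchanges energy with the inhomogeneities.

We construct a monotonic quantity for a general potential and combine it with a limit argument of the type used in refs. [8,10]. The CMC foliation is derived rather than assumed. Our spatial averages are of the kind introduced by Buchert [11]. To our knowledge the monotonic quantity and the resulting classification are new.

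In sect. II we define a regular beginning and state the main theorem. Sect. III constructs the exact flat frame. Sect. IV proves that no inhomogeneous solution has a regular beginning. Sect. V applies this to Starobinsky and chaotic inflation, and sect. VI contains our conclusions. Technical parts of the proof are given in three appendices.

## II. Regular beginning

### Models

We set the reduced Planck mass to one. The Einstein metric $g_E$ and a finite number of canonical scalar fields $\sigma$ obey

$$
R_{\mu\nu}=\partial_\mu\sigma\cdot\partial_\nu\sigma+Vg_{E,\mu\nu}+T_{\mu\nu}-\tfrac12 g_{E,\mu\nu}\,\mathrm{tr}\,T,\qquad \Box_E\sigma=V_\sigma ,\tag{1}
$$

where $V_\sigma$ is the gradient of the potential. All fields are smooth. We assume

$$
V\ge0,\qquad |\partial^kV|\le C_k(1+V)\quad(k\geq1).\tag{2}
$$

This holds for the Starobinsky potential, for even powers, for exponentials and for a cosmological constant. No slow roll condition is imposed.

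The tensor $T_{\mu\nu}$ describes additional matter and may vanish. It obeys the dominant energy condition, $T(X,Y)\geq0$ for future causal $X,Y$. For every unit timelike vector $\nu$ we further require

$$
s\equiv\rho+\tfrac12\mathrm{tr}\,T\ \ge\ c_0\rho,\qquad \rho=T(\nu,\nu),\tag{3}
$$

with a constant $c_0>0$. Radiation and gases of massive particles satisfy this with $c_0=1/2$. The dominant energy condition implies $s\le2\rho$, and $T=0$ wherever $\rho=0$.

### Frames

Let $\Sigma$ be a closed, connected, orientable three-manifold with a fixed Riemannian metric $e$. We use coordinates $(\eta,x)\in(-\infty,0)\times\Sigma$, with $\partial_\eta$ future directed. Tensors and their derivatives are measured with $d\eta^2+e$. A frame is a choice of a positive function $\chi$,

$$g_E=\chi^2g .$$

It need not be a function of $\sigma$.

We say that a solution has a *regular beginning* if some frame and some coordinates have the following properties.

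**(R1)** The metric $g$ and each of its derivatives are bounded. For some $c>0$ one has $g(\partial_\eta,\partial_\eta)\le-c$ and $g|_{T\Sigma}\ge c\,e$.

**(R2)** The one-forms $d\ln\chi$ and $d\sigma$, and each of their derivatives, are bounded.

**(R3)** The mass scales vanish: $\chi^2(1+V)\to0$ uniformly in $x$ for $\eta\to-\infty$.

The bounds may be arbitrarily large and may depend on the order of the derivative. These conditions express that the relative inhomogeneities of ref. [1], and their derivatives, stay finite. We do not demand that $g$ is close to Minkowski space or has a limit. Geodesic completeness alone would be too weak a requirement, since every globally hyperbolic spacetime becomes null geodesically complete in some frame [12].

### Main result

**Theorem.** *A solution of eqs. (1)–(3) has a regular beginning if and only if, before some Cauchy surface, it has the form*

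$$
g_E=a^2(\tau)\,(-d\tau^2+h_\kappa),\qquad \sigma=\sigma(\tau),\qquad T_{\mu\nu}=0 .\tag{4}
$$

*Here $h_\kappa$ has constant curvature $\kappa=0$ or $\kappa=-1$, conformal time $\tau$ extends to $-\infty$, and in this limit*

$$
a^2(1+V)\to0,\qquad \mathcal H\equiv a'/a\to\sqrt{-\kappa}.\tag{5}
$$

Primes denote derivatives with respect to $\tau$.

One direction is elementary. For a solution (4), (5) we choose $\chi=a$. Then $g$ is static, and (R1) and (R3) hold. The field equations read

$$
3(\mathcal H^2+\kappa)=\tfrac12\sigma'^2+a^2V,\quad
\mathcal H'=-\tfrac13(\sigma'^2-a^2V),\quad
\sigma''=-2\mathcal H\sigma'-a^2V_\sigma .\tag{6}
$$

The first equation bounds $\sigma'$, and eq. (2) bounds every $a^2\partial^kV$. Repeated differentiation of the other two equations then yields (R2).

The other direction is proved in sect. IV.

## III. Exact primordial flat frame

We first show that the theorem is not empty for inflation. Consider a single field whose potential is positive for $\sigma\ge\sigma_0$ and obeys there

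$$
0<w\equiv V_\sigma/V\le\beta<\sqrt2 .\tag{7}
$$

For a frame $\chi(\sigma)$ one defines $B=(d\sigma/d\ln\chi)^2$. The flat frame condition of ref. [1] is

$$
\frac{dB}{d\sigma}=(6-B)(\sqrt B-w).\tag{8}
$$

This is a form of the Hamilton–Jacobi equation [13], and the solution we need is the separatrix studied in ref. [14]. An exactly flat Weyl gauge appears already in ref. [15]. We include a short proof for the class (7).

**Existence.** Let $B_S$ solve eq. (8) with $B_S(S)=\beta^2$, and integrate towards smaller $\sigma$. The right side is non-negative at $B=\beta^2$, and non-positive at $B=\min_{[\sigma_0,S]}w^2$. Hence $B_S$ stays between these two values on $[\sigma_0,S]$.

Since solutions cannot cross, $B_S(\sigma)$ does not increase with $S$. Its limit $B\geq0$ for $S\to\infty$ solves the integrated form of eq. (8). It has no zero, because $dB/d\sigma=-6w<0$ at a zero would make it negative.

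**Uniqueness.** For $0<B\le\beta^2$ the $B$-derivative of the right side of eq. (8) is at least $(6-3\beta^2)/(2\beta)>0$. Two different solutions in this range would separate exponentially for $\sigma\to\infty$, which is impossible.

**The frame.** We define

$$
\ln\chi=-\int^\sigma\frac{d\tilde\sigma}{\sqrt{B(\tilde\sigma)}},\qquad a=\chi,\qquad H^2=\frac{2V}{6-B},\quad H>0.\tag{9}
$$

The last relation is the Friedmann equation. Eq. (8) gives $d\ln H/d\ln a=-B/2$, which is the Raychaudhuri equation. We thus have a solution with $\kappa=0$, and $g=g_E/\chi^2$ is exactly flat.

For $\sigma\to\infty$ one has $a\to0$. From $d\ln\mathcal H/d\ln a\ge1-\beta^2/2>0$ we infer $\mathcal H\to0$ and $\tau\to-\infty$. Since $a^2V\le3\mathcal H^2$, eq. (5) holds.

## IV. Inhomogeneous universe

We now consider an arbitrary solution with a regular beginning. The strategy is to find a non-negative energy of the inhomogeneities which vanishes in the infinite past and cannot increase.

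### Slices of constant mean curvature

Consider a foliation by closed slices whose mean curvature $K=3H$ in the Einstein metric is spatially constant. We define $a$ by $\mathrm{Vol}=v\,a^3$, with a constant $v$ to be fixed below. Brackets denote volume averages over a slice, and $\|f\|^2=\langle |f|^2\rangle$.

We use zero shift and a time $t$ for which the lapse obeys $\langle N\rangle=1$. Then $\dot a=Ha$. We set $d\tau=dt/a$ and $\mathcal H=aH$.

All quantities are measured in units of $a$:

- $h$ is the induced metric divided by $a^2$, with scalar curvature $R$, gradient $\nabla$ and Laplacian $\Delta$.
- $|A|^2$ is $a^2$ times the square of the traceless second fundamental form.
- $\Pi$ is $a$ times the normal derivative of $\sigma$.
- $\rho$ and $s$ are evaluated on the unit normal and include a factor $a^2$.
- $U=a^2V$, $\;U_\sigma=a^2V_\sigma$ and $m=a^2+\max U$.

The Hamiltonian constraint and the Raychaudhuri equation become

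$$
R+6\mathcal H^2=|A|^2+\Pi^2+|\nabla\sigma|^2+2U+2\rho,\tag{10}
$$

$$
3(\mathcal H'-\mathcal H^2)=\Delta N-qN,\qquad q=3\mathcal H^2+|A|^2+\Pi^2+s-U .\tag{11}
$$

The average of eq. (11) is

$$
\mathcal H'=-\tfrac13\big\langle N(|A|^2+\Pi^2+s-U)\big\rangle .\tag{12}
$$

We need one result of Riemannian geometry. Let $\lambda_1$ be the lowest eigenvalue of $-4\Delta+R$, and $u>0$ its eigenfunction with $\langle u^2\rangle=1$. If $\Sigma$ carries a metric of constant curvature $\kappa\le0$ and volume $v$, then every metric of volume $v$ on $\Sigma$ obeys

$$
\lambda_1\le6\kappa .\tag{13}
$$

For $\kappa=0$ this follows from the absence of positive scalar curvature on the three-torus [16]. For $\kappa<0$ it is a consequence of Perelman's work [17]. Ref. [18] relates $\lambda_1$ to the Yamabe invariant.

The first step removes the dependence on the frame and on the coordinates. It is proved in appendices A and B.

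**Lemma 1.** *For a solution with a regular beginning, $\Sigma$ carries a metric of constant curvature $\kappa\in\{0,-1\}$. Let $v$ be its volume. A region containing all sufficiently negative $\eta$ is foliated by CMC slices. Their metrics $h$ are uniformly equivalent to $e$, and towards the past*

$$
\max_\Sigma\big(|N-1|+|u-1|+|A|+|\Pi|+|\nabla\sigma|+\rho\big)+m+|\mathcal H^2+\kappa|\ \to\ 0 .\tag{14}
$$

Thus large inhomogeneities are excluded already by boundedness. No rate is obtained in eq. (14), and none will be needed. Below, $C$ denotes constants independent of time, and $o(1)$ denotes quantities which tend to zero by eq. (14). All inequalities refer to sufficiently early times.

### Energy of the inhomogeneities

We introduce the fluctuations

$$n=N-1,\qquad \varphi=\sigma-\langle\sigma\rangle,\qquad p=\Pi-\bar\Pi,\qquad\bar\Pi=\langle\Pi\rangle,$$

and define

$$
\mathcal E=3(\mathcal H^2+\kappa)-\tfrac12\bar\Pi^2-\langle U\rangle,\qquad
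D=\big\langle|A|^2+p^2+|\nabla\sigma|^2+\rho\big\rangle .\tag{15}
$$

The quantity $\mathcal E$ is the amount by which the averages violate the Friedmann equation. It therefore contains the backreaction.

The Poincaré inequality $\|f-\langle f\rangle\|\le C\|\nabla f\|$ holds uniformly. Together with eq. (2) it gives

$$
|U_\sigma|\le Cm,\qquad \|\varphi\|\le C\|\nabla\sigma\|,\qquad
\|U-\langle U\rangle\|+\|U_\sigma-\langle U_\sigma\rangle\|\le Cm\|\nabla\sigma\| .\tag{16}
$$

We insert the constraint (10) into $\langle4|\nabla u|^2+Ru^2\rangle=\lambda_1\le6\kappa$ and obtain

$$
\begin{aligned}
2\mathcal E\ \ge\ &4\|\nabla u\|^2+\big\langle u^2(|A|^2+p^2+|\nabla\sigma|^2+2\rho)\big\rangle\\
&+2\bar\Pi\cdot\langle(u^2-1)p\rangle+2\big\langle(u^2-1)(U-\langle U\rangle)\big\rangle .
\end{aligned}
$$

Since $\|u^2-1\|\le C\|\nabla u\|$, the second line is bounded in modulus by

$$C(|\bar\Pi|+m)\|\nabla u\|\sqrt D\le\|\nabla u\|^2+o(1)D .$$

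With $u\to1$ we conclude

$$
\mathcal E\ge\tfrac13D .\tag{17}
$$

Because $\kappa\le0$, this implies

$$
\tfrac13D+\tfrac12\bar\Pi^2+\langle U\rangle\le3\mathcal H^2 .\tag{18}
$$

### Lapse and Hubble parameter

We split $q=q_0+q_1$, with

$$
q_0=3\mathcal H^2+\bar\Pi^2-\langle U\rangle,\qquad q_1=|A|^2+p^2+s+2\bar\Pi\cdot p-(U-\langle U\rangle).
$$

The part $q_0$ is spatially constant, and non-negative by eq. (18). Multiplying eq. (11) by $n$ and averaging gives

$$\|\nabla n\|^2+q_0\|n\|^2=-\langle nNq_1\rangle .$$

Eqs. (14) and (16) imply $\|q_1\|=o(1)\sqrt D$. For the matter term we have used $\|s\|^2\le4(\max\rho)\langle\rho\rangle$. The Poincaré inequality now yields

$$
\|n\|=o(1)\sqrt D .\tag{19}
$$

Next, eqs. (12) and (18) give

$$
a^2\dot H=\mathcal H'-\mathcal H^2\le-\mathcal H^2+\tfrac13\langle U\rangle+\tfrac13\big\langle n(U-\langle U\rangle)\big\rangle\le-\tfrac19D+o(1)D\le0 .
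$$

Since $a\to0$ towards the past, $H$ takes a positive value $H_1$ at some early time. Hence $H\ge H_1$ at all earlier times. In particular, $\mathcal H>0$ and $a^2\le\mathcal H^2/H_1^2$.

Furthermore,

$$\max U\le\langle U\rangle+Cm\max|\nabla\sigma|\le3\mathcal H^2+o(1)m .$$

This shows $m\le C\mathcal H^2$. Using $m\to0$ and eqs. (12), (18), we arrive at

$$
m=o(1)\,\mathcal H,\qquad |\mathcal H'|\le C\mathcal H^2 .\tag{20}
$$

### Monotonicity

Let $G=\langle\varphi\cdot p\rangle$. In appendix C we derive the exact identities

$$
\mathcal E'=-2\mathcal H\big\langle N(|A|^2+p^2+s)\big\rangle-4\mathcal H\,\bar\Pi\cdot\langle np\rangle-\langle NU_\sigma\cdot p\rangle-\mathcal H\langle nU\rangle,\tag{21}
$$

$$
G'=-2\mathcal HG+\big\langle N(p^2-|\nabla\sigma|^2)\big\rangle-\langle NU_\sigma\cdot\varphi\rangle+\bar\Pi\cdot\langle np\rangle-3\mathcal H\,\bar\Pi\cdot\langle n\varphi\rangle .\tag{22}
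$$

The essential feature of eq. (21) is that every term carries a factor $\mathcal H$ or $U_\sigma$. There is no term cubic in the gradients without such a factor. For $\kappa=0$ a term of this kind could compete with the damping, which itself vanishes in the infinite past.

We estimate the last three terms of each identity. For $f=p$ or $f=\varphi$ one has $\langle f\rangle=0$, so that eqs. (16) and (19) give

$$
|\langle NU_\sigma\cdot f\rangle|=\big|\langle nU_\sigma\cdot f\rangle+\langle(U_\sigma-\langle U_\sigma\rangle)\cdot f\rangle\big|\le CmD .
$$

Similarly, $|\langle nU\rangle|\le CmD$ and $|\langle nf\rangle|=o(1)D$. With eq. (20), $N\to1$ and bounded $\mathcal H$, we find

$$
\begin{aligned}
\mathcal E'&=-2\mathcal H\langle|A|^2+p^2+s\rangle+o(1)\mathcal HD,\\
G'&=-2\mathcal HG+\langle p^2-|\nabla\sigma|^2\rangle+o(1)D .
\end{aligned}
$$

The damping in $\mathcal E'$ does not act on the scalar gradient. As is customary for damped wave equations, we repair this by a cross term,

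$$
\mathcal F=\mathcal E+b\,\mathcal HG,
$$

with a small constant $b>0$. Then

$$
\mathcal F'=-\mathcal H\big\langle2|A|^2+2s+(2-b)p^2+b|\nabla\sigma|^2\big\rangle+b(\mathcal H'-2\mathcal H^2)G+o(1)\mathcal HD .
$$

By eqs. (16) and (20) there is a constant $C_*$ with

$$
|(\mathcal H'-2\mathcal H^2)G|\le C_*\mathcal H\|p\|\,\|\nabla\sigma\|\le\tfrac12\mathcal H\big(\|\nabla\sigma\|^2+C_*^2\|p\|^2\big).
$$

We choose $b$ so small that $b(1+C_*^2/2)\le1$, $b\le c_0$ and $b\mathcal H|G|\le D/6$. The last choice is possible because $|G|\le CD$. Together with eqs. (3) and (17) this gives our central estimate,

$$
\tfrac12\mathcal E\le\mathcal F\le\tfrac32\mathcal E,\qquad \mathcal F'\le-\tfrac b4\,\mathcal HD\le0 .\tag{23}
$$

### Completion of the proof

By eq. (14), $\mathcal E$ and $\mathcal F$ tend to zero in the infinite past. A non-negative, non-increasing function with this property vanishes identically. Therefore $\mathcal E=0$, and eqs. (17), (19) imply $D=0$ and $N=1$.

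It follows that $T=0$ and that $\sigma$ is homogeneous. With $A=0$ and $N=1$ the metric $h$ is independent of time. The traceless spatial part of eq. (1) then states that $h$ is an Einstein metric, which in three dimensions has constant curvature. Eq. (10) with $\mathcal E=0$ fixes $R=6\kappa$.

Eq. (5) follows from eq. (14) and $\mathcal H>0$. Finally, $a\to0$ with bounded $\mathcal H$ requires $\tau\to-\infty$. This proves the theorem. ∎

## V. Consequences for inflation

### Starobinsky inflation and chaotic inflation

For these two models one has, respectively,

$$
w=\frac{\sqrt{8/3}}{e^{\sqrt{2/3}\,\sigma}-1},\qquad w=\frac2\sigma .
$$

Both obey eq. (7) at large $\sigma$. In the frames of ref. [1] the limit $\chi\to0$ corresponds to $\sigma\to\infty$.

**Corollary.** *For a potential obeying eqs. (2) and (7), the only solution with a regular beginning and $\sigma\to\infty$ in the past is the solution (9), up to the choice of the flat spatial geometry.*

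By the theorem we only need to examine solutions of the form (4), (5), at times early enough that $\sigma\geq\sigma_0$.

For $\kappa=-1$, eq. (6) gives $\sigma'\to0$. The logarithmic derivative of $U=a^2V$ then tends to $2$, and that of $a^2U$ to $4$. Integrating $(a^2\sigma')'=-w\,a^2U$ from $-\infty$ yields $|\sigma'|\le CU$. This is integrable, so $\sigma$ has a finite limit. The case $\kappa=-1$ is therefore excluded.

For $\kappa=0$ we set $y=-d\sigma/d\ln a$. Then $y^2<6$ and

$$
\frac{dy}{d\ln a}=-\Big(3-\frac{y^2}2\Big)(y-w),\qquad\frac{d\ln\mathcal H}{d\ln a}=1-\frac{y^2}2 .
$$

If $y>\beta$ at some time, $y$ increases to $\sqrt6$ towards the past. Then $\mathcal H$ diverges, in contradiction with eq. (5). If $y\le0$ at some time, $y$ is negative at all earlier times, and $\sigma$ cannot tend to $+\infty$.

Thus $0<y\le\beta$, and $B=y^2$ is the unique solution of eq. (8) found in sect. III. ∎

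### Duration of the quiet epoch

The derivation of eq. (23) uses only that the left side of eq. (14) is small. It therefore applies also to finite time intervals.

Take $\kappa=0$. Fix $V$, $c_0$, a value $H_1>0$, and the constant in the equivalence of $h$ and $e$. Then there is a $\delta>0$ such that eq. (23) holds on every interval $[\tau_0,\tau_1]$ of a CMC foliation on which the left side of eq. (14) is below $\delta$, provided $H(\tau_1)\ge H_1$. On such an interval

$$3\mathcal H^2(\tau_0)\ge\mathcal E(\tau_0)\ge\tfrac23\mathcal F(\tau_0)\ge\tfrac23\mathcal F(\tau_1)\ge\tfrac13\mathcal E(\tau_1).$$

Let $\Omega=\mathcal E/(3\mathcal H^2)$, evaluated at $\tau_1$. This is the fraction of the critical density not accounted for by the mean scalar velocity and the mean potential. For $\Omega>0$ we obtain

$$
\ln\frac{a(\tau_1)}{a(\tau_0)}\le\frac12\ln\frac3\Omega+\ln\frac{H(\tau_0)}{H(\tau_1)} .\tag{24}
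$$

For bounded $H$, any nonzero inhomogeneity thus limits the number of preceding e-folds in which the universe is both quiet and smaller than the Hubble radius. We do not claim that the coefficient $1/2$ is optimal. Linear gravitational waves dilute like radiation, which suggests $1/4$.

## VI. Discussion

We have classified the spatially closed solutions of the models (1)–(3) that have a regular beginning in some Weyl frame. The main conclusions are the following.

(1) The primordial flat frame exists exactly for every large-field potential in the class (7). It regularizes a single solution, the homogeneous attractor.

(2) The obstruction found in the linear approximation in ref. [1] is a property of the full field equations. Neither backreaction, nor large amplitudes, nor a different Weyl scaling can remove it.

(3) A regular beginning is exactly empty. It admits no radiation, no particles, no gravitational waves and no anisotropy.

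(4) The spatial topology is restricted. A closed space that carries neither a flat nor a hyperbolic metric, such as the three-sphere, admits no regular beginning.

The scope of the theorem should be kept in mind. It uses bounds on all derivatives and a closed space. Non-periodic perturbations of infinite space are not covered, since the Poincaré inequality fails there. The theorem also does not say what replaces the regular beginning of an inhomogeneous solution. In particular, it is compatible with a bounce, or with the degenerate, strongly inhomogeneous beginning also considered in refs. [1,2].

The $R^2$ term of Starobinsky inflation is included through the scalar field. The squared Weyl tensor, proposed in ref. [1] as a cure for the growing fluctuations, is not. For a constant coefficient in de Sitter space it adds a multiple of $(\partial_\tau^2+k^2)^2\gamma$ to the equation for the graviton $\gamma$. This operator annihilates the growing mode $(1+ik\tau)e^{-ik\tau}$, which therefore remains a solution, as is known [19]. A bounded solution would have to involve the massive ghost. Whether a ghost-free extension admits a regular inhomogeneous beginning remains open. Our result shows that, for a closed universe, a departure from the models (1)–(3) is necessary for such a beginning.

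## Appendix A. Slices of constant mean curvature

A slice is a smooth spacelike graph $\eta=f(x)$ over $\Sigma$. We fix a point $x_0\in\Sigma$.

By (R1) there is a $c'>0$ such that $\partial_\eta+X$ is timelike whenever $|X|_e\le c'$. With $L=\mathrm{diam}(\Sigma,e)/c'$, any two points with $|\Delta\eta|>L$ are timelike related. Causal curves have bounded $|dx/d\eta|$, so the surfaces of constant $\eta$ are Cauchy surfaces.

**Lemma 2.** *Assume (R1) and (R2). Let a CMC slice pass through $(\eta_0,x_0)$, with $\eta_0<-L-1$, and rescale $g_E$ by a constant such that $\chi(\eta_0,x_0)=1$. Then $|f-\eta_0|\le L$, the slice is uniformly spacelike, and $K$ and all derivatives of $f$ are bounded. The bounds depend only on those in (R1) and (R2).*

*Proof.* A spacelike graph has $|df|_e\le1/c'$, which gives the height bound. On the slab $|\eta-\eta_0|\le L+1$ the rescaled metric $g_E$ itself obeys bounds of the type (R1), by virtue of (R2). Comparison with the surfaces of constant $\eta$ at the maximum and the minimum of $f$ bounds $K$ from above and below.

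We now use the gradient estimate of ref. [20], Theorem 3.1 (see also ref. [21]). For a closed CMC slice it bounds the Lorentz factor between its normal and the normal of the surfaces of constant $\eta$. The bound depends only on $|K|$, the height of the slab, and bounds of the type (R1) on the metric in the slab. The equation for $f$ is then uniformly elliptic, and standard elliptic estimates bound all derivatives. ∎

**Lemma 3.** *Let a CMC slice have $q\ge0$. Then the map*

$$(f,K)\mapsto\big(\text{mean curvature of the graph of }f\text{, minus }K;\ f(x_0)\big)$$

*from $C^{2,\alpha}\times\mathbb R$ to $C^\alpha\times\mathbb R$ has an invertible linearization at this slice. The slice therefore belongs to a locally unique smooth family of CMC slices, labelled by $f(x_0)$, with positive lapse.*

*Proof.* Up to a constant factor, a normal displacement $\psi$ changes the mean curvature by $\Delta\psi-q\psi$. The linearization is therefore Fredholm of index zero.

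Consider a solution of $\Delta\psi-q\psi=\mathrm{const}$. If $q\equiv0$, then $\psi$ is constant. Otherwise $\psi$ is a multiple of $(q-\Delta)^{-1}1$, which is positive by the maximum principle. In both cases $\psi$ either vanishes identically or has no zero. This proves injectivity, hence invertibility, and also the positivity of the lapse. The implicit function theorem gives the family. ∎

## Appendix B. Geometry of the infinite past

### Limit solutions

For a sequence $\eta_j\to-\infty$ we shift $\eta$ by $\eta_j$, divide $\chi$ by $\chi(\eta_j,x_0)$, and subtract $\sigma(\eta_j,x_0)$ from $\sigma$. By (R1), (R2) and the Arzelà–Ascoli theorem, a subsequence converges with all derivatives on compact subsets of $\mathbb R\times\Sigma$.

The rescaling multiplies $V$ and $V_\sigma$ in eq. (1) by $\chi^2(\eta_j,x_0)$. These terms tend to zero by (R2), (R3) and eq. (2). The conditions on $T$ are scale invariant and survive the limit.

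We thus obtain a solution with $V=0$ which obeys (R1) and (R2) on all of $\mathbb R\times\Sigma$. We call any such solution *eternal*. Lemma 2 applies to it for every $\eta_0$. Limits of shifted and rescaled eternal solutions, in either direction of time, are again eternal.

**Lemma 4.** *An eternal solution has constant $\sigma$, $T=0$ and*

$$
g_E=e^{2\mathcal H\tau}(-d\tau^2+h),\tag{B1}
$$

*where $\mathcal H$ is constant and $h$ has constant curvature $-\mathcal H^2$. Its only CMC slices are those of constant $\tau$.*

*Proof.* **(i) Foliation.** For $V=0$ the Ricci tensor is non-negative on timelike vectors. The set of points not timelike related to a given point is closed and lies in a slab of height $2L$, so it is compact. Bartnik's theorem [22] states that a spacetime with compact Cauchy surfaces and these two properties has a CMC Cauchy surface through the given point. Such a surface is a slice, since the timelike lines of constant $x$ meet it exactly once.

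Every CMC slice has $q\geq0$. By Lemma 3 our slice belongs to a family of CMC slices through the points $(\eta,x_0)$. This family extends to all real $\eta$. Indeed, at a finite endpoint Lemma 2 provides a limit slice, and the locally unique family through this slice continues the given one. The lapse is positive and $|f-\eta|\le L$, so the family foliates $\mathbb R\times\Sigma$.

**(ii) Uniqueness.** By eq. (11), $K$ does not increase along the foliation. Any CMC slice, with mean curvature $\tilde K$, touches an earliest leaf and a latest leaf. Comparison at the contact points gives

$$K_{\rm early}\le\tilde K\le K_{\rm late}\le K_{\rm early}.$$

All three values agree. By the strong maximum principle the slice is a leaf.

**(iii) Constant $\mathcal H$.** Fix any $v>0$ in the definition of $a$. For $V=0$, eq. (12) shows that $\mathcal H$ does not increase. If $\mathcal H$ is constant, then $A=\Pi=s=0$ and hence $T=0$. Eq. (11) becomes $\Delta n=3\mathcal H^2n$, so that $n=0$.

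The metric now has the form (B1) with time-independent $h$. The field $\sigma$ is static and harmonic, hence constant. The vacuum Einstein equations give $h$ the constant curvature $-\mathcal H^2$.

**(iv) General case.** The quantity $\mathcal H$ is invariant under constant rescalings of $g_E$, and bounded by Lemma 2. Being monotonic, it has finite limits $\mathcal H_\pm$ for $\eta\to\pm\infty$. We take limit solutions in both directions. By Lemma 2 and step (ii) their leaves are limits of the original leaves, so they have constant $\mathcal H=\mathcal H_\pm$.

By step (iii), $\Sigma$ carries metrics of volume $v$ and constant curvatures $-\mathcal H_+^2$ and $-\mathcal H_-^2$. Applying eq. (13) to each of them with respect to the other gives $\mathcal H_+^2=\mathcal H_-^2$. If this value is zero, monotonicity implies $\mathcal H\equiv0$.

Otherwise we use eq. (10), which gives $R\ge-6\mathcal H^2$ on every leaf. Then

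$$-6\mathcal H^2\le\lambda_1\le-6\mathcal H_-^2<0 .$$

Hence $\mathcal H$ never vanishes, and $\mathcal H_+=\mathcal H_-$. Again $\mathcal H$ is constant, and step (iii) applies. ∎

### Proof of Lemma 1

By Lemma 4, $\Sigma$ is flat or hyperbolic. By eq. (13) the value of $\mathcal H^2$ at fixed $v$ is the same for all limit solutions. We choose $v$ such that $\mathcal H^2=-\kappa\in\{0,1\}$.

Take any sequence $\eta_j\to-\infty$ and pass to a convergent subsequence. The leaf of the limit solution through $(0,x_0)$ satisfies Lemma 3. We apply the implicit function theorem with the metric as a parameter. For large $j$ it yields a CMC slice of the original solution through $(\eta_j,x_0)$. These slices converge smoothly to the leaf, and the linearization at each of them is invertible.

For large $j$ there is no other CMC slice through $(\eta_j,x_0)$. Otherwise, by Lemma 2, a subsequence of such slices would converge to a CMC slice of the limit. By Lemma 4 this is the same leaf, in contradiction with the local uniqueness in the implicit function theorem.

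The sequence was arbitrary. Hence for every sufficiently negative $\eta$ there is exactly one CMC slice through $(\eta,x_0)$, with invertible linearization. These slices depend smoothly on $\eta$.

Along each convergent subsequence the normalized lapse tends to that of the metric (B1), which equals one. The lapse is therefore positive at early times. Together with $|f-\eta|\le L$, this shows that the slices foliate a region containing all sufficiently negative $\eta$.

The quantities $A$, $\Pi$, $\nabla\sigma$, $\rho$ and $\mathcal H^2+\kappa$ converge uniformly to their values for (B1), which are zero. The metrics $h$ converge smoothly, along subsequences, to metrics of constant curvature. Since $\lambda_1$ is a simple eigenvalue, $u\to1$ uniformly.

Finally, Lemma 2 shows that $h$ is uniformly equivalent to $e$, and that $a/\chi$ is bounded above and below on each slice. Condition (R3) then gives $m\to0$. This establishes eq. (14). ∎

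## Appendix C. Averaged field equations

In the variables of sect. IV the scalar field equations are

$$
\partial_\tau\sigma=N\Pi,\qquad
\partial_\tau\Pi=\mathcal H\Pi-3\mathcal HN\Pi+\nabla\cdot(N\nabla\sigma)-NU_\sigma .
$$

The physical volume element grows at the rate $3\mathcal HN$. For any function $f$ one therefore has

$$\langle f\rangle'=\langle\partial_\tau f\rangle+3\mathcal H\langle nf\rangle .$$

Applying this rule, and integrating by parts in the last line, we find

$$
\begin{aligned}
\langle\sigma\rangle'&=\bar\Pi+\langle np\rangle+3\mathcal H\langle n\varphi\rangle,\\
\bar\Pi'&=-2\mathcal H\bar\Pi-\langle NU_\sigma\rangle,\\
\langle U\rangle'&=2\mathcal H\langle U\rangle+\langle NU_\sigma\cdot\Pi\rangle+3\mathcal H\langle nU\rangle,\\
\langle\sigma\cdot\Pi\rangle'&=-2\mathcal H\langle\sigma\cdot\Pi\rangle+\big\langle N(\Pi^2-|\nabla\sigma|^2-\sigma\cdot U_\sigma)\big\rangle .
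\end{aligned}\tag{C1}
$$

We also use

$$
\langle N\Pi^2\rangle=\bar\Pi^2+2\bar\Pi\cdot\langle np\rangle+\langle Np^2\rangle .\tag{C2}
$$

Differentiating eq. (15) and inserting eqs. (12) and (C1) gives

$$
\begin{aligned}
\mathcal E'={}&-2\mathcal H\big\langle N(|A|^2+\Pi^2+s-U)\big\rangle+2\mathcal H\bar\Pi^2+\bar\Pi\cdot\langle NU_\sigma\rangle\\
&-2\mathcal H\langle U\rangle-\langle NU_\sigma\cdot\Pi\rangle-3\mathcal H\langle nU\rangle .
\end{aligned}
$$

With eq. (C2) the terms in $\bar\Pi^2$ cancel. The terms in $U$ combine to $-\mathcal H\langle nU\rangle$, and those in $U_\sigma$ to $-\langle NU_\sigma\cdot p\rangle$. This is eq. (21).

For $G=\langle\sigma\cdot\Pi\rangle-\langle\sigma\rangle\cdot\bar\Pi$ we subtract

$$
(\langle\sigma\rangle\cdot\bar\Pi)'=\bar\Pi^2+\bar\Pi\cdot\langle np\rangle+3\mathcal H\,\bar\Pi\cdot\langle n\varphi\rangle-2\mathcal H\langle\sigma\rangle\cdot\bar\Pi-\langle\sigma\rangle\cdot\langle NU_\sigma\rangle
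$$

from the last line of eq. (C1). Using eq. (C2) once more, we obtain eq. (22).
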